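\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=2.54cm]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\domain}{dom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Sharp risk bounds for the conjugate MAP in general exponential families through relaxed moment matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Priol, Kunstner, Scieur and Lacoste-Julien asked for a non-asymptotic bound on the expected Kullback-Leibler loss of the conjugate maximum a posteriori (MAP) estimator of an exponential family, and for a convergence rate of stochastic mirror descent that covers this estimator. We give both, for every minimal and steep family. In dimension $d$, with $n$ observations and prior weight $n_0\le n$, our first bound has a variance term of order $(d/n_0)\log(en/n_0)$ and assumes no further regularity of the family. We show that it is the exact order of the worst-case risk for $d\ge5$, logarithm included. Our second bound has the optimal leading term $d/(2n)$. It takes effect once $n$ exceeds $\kappa^2d$ up to logarithms, where $\kappa$ is the skewness of the sufficient statistic under the true distribution, and this threshold is optimal up to logarithms too. The upper bounds hold for the last iterate with arbitrary deterministic step-sizes. We also treat the maximum likelihood estimator under a small-ball condition.
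\end{abstract}

\noindent{\bf MSC2020 Subject Classification.} 62F10, 62F15, 62B11, 62L20, 90C15.

\section{Introduction}

An exponential family is usually fitted to data by matching moments. The maximum likelihood estimator (MLE) reproduces the empirical mean of the sufficient statistic. The maximum a posteriori (MAP) estimator with a conjugate prior \citep{diaconis} first averages this mean with a prior guess, which counts as $n_0$ fictitious observations. The excess negative log-likelihood of the fit on new data is the Kullback-Leibler (KL) divergence from the true distribution to the fit. In dimension $d$, this loss multiplied by $2n$ converges in law to a $\chi^2_d$ variable. Its expectation, called the risk, is harder to control. The loss is unbounded near the boundary of the set of moments, so rare samples can dominate the average.

The same estimator arises in optimization. A Bregman gradient step in the geometry of the log-partition function replaces the current moments by a convex combination with new ones. \citet{guilmeau} built variational inference algorithms for R\'enyi divergences on this relaxed moment-matching principle. With one observation per step and step-sizes $1/(n_0+k)$, the principle produces the MAP. \citet{lepriol} made this last observation and posed two open problems. The first is to bound the risk of the MAP and of the MLE non-asymptotically. The second is to find a rate for stochastic mirror descent that applies to the MAP. Existing results leave these questions open for two reasons.

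First, general statistical bounds on this loss are local. They hold with high probability once the sample is large, under conditions on higher derivatives or exponential moments \citep{barron,kakade,spokoiny,ostrovskii}. They do not control the loss on the exceptional event, and so they do not bound the risk. Bounds in expectation are known for particular families, such as categorical distributions \citep{braess} and the examples computed by \citet{lepriol}.

Second, analyses of stochastic mirror descent under relative smoothness need a bound on some notion of variance \citep{hanzely,dragomir,dorazio}. \citet{lepriol} explain why these results give no rate even for Gaussians. \citet{hendrikx} introduced a weaker notion and computed it for Gaussians with unknown mean and variance, obtaining a guarantee of order $(\log n)/n$ for that family. We know of no earlier risk bound for a general exponential family.

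\subsection{Contributions and outline}

We solve both problems for the MAP in every minimal and steep exponential family. We write the estimator in the relaxed moment-matching form of \citet{guilmeau}. The proof combines two averaging operations. Averaging of moments reduces the whole trajectory to one Bregman step. Geometric averaging of densities then controls the noise in that step. Our results are the following.
\begin{itemize}
\item We bound the KL risk in both directions, for all sample sizes and prior weights, in terms of the dimension and two numbers that compare the prior with the truth (Proposition~\ref{prop:universal}). These bounds give the exact order of the worst-case risks (Proposition~\ref{prop:worst}). In particular, the best rate that the MAP attains uniformly over families is $\sqrt{(d/n)\log(en/d)}$.
\item We prove a bound with leading term $d/(2n)$ and an explicit, exponentially small remainder (Proposition~\ref{prop:fast}). The only regularity parameter is the skewness $\kappa$ at the true parameter. The required sample size, of order $\kappa^2d$ up to logarithms, cannot be reduced in general (Proposition~\ref{prop:necessary}).
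\item Both bounds apply to the last iterate of stochastic mirror descent with arbitrary deterministic step-sizes, without any assumption on the trajectory. The second extends to the MLE under a small-ball condition (Proposition~\ref{prop:mle}).
\end{itemize}

Section~\ref{sec:problem} states the problem and Section~\ref{sec:algo} the algorithm. Section~\ref{sec:analysis} contains the upper and lower bounds. Section~\ref{sec:examples} gives examples and Section~\ref{sec:conclusion} concludes. The proofs are in Appendices~\ref{app:tools}--\ref{app:lower}.

\subsection{Notation}

We write $\nu(h)$ for the integral of a function $h$ against a measure $\nu$, and $x_+$, $x_-$ for the positive and negative parts of $x$. The convex conjugate of $A$ is $A^*$. The relation $u\asymp v$ means that $u/v$ lies between two positive universal constants. Throughout, $\pi$ denotes the true distribution.

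\section{Problem of interest}\label{sec:problem}

\subsection{Divergences and exponential families}

For probability densities $p_1,p_2$, let $KL(p_1,p_2)=\int p_1\log(p_1/p_2)$ and $\chi^2(p_1,p_2)=\int(p_1-p_2)^2/p_2$. The R\'enyi divergence of order $\alpha\neq1$ is $RD_\alpha(p_1,p_2)=\frac1{\alpha-1}\log\int p_1^\alpha p_2^{1-\alpha}$. We will use the inequalities \citep{vanerven}
\begin{equation}\label{eq:hellinger}
\int(\sqrt{p_1}-\sqrt{p_2})^2\le RD_{1/2}(p_1,p_2)\le KL(p_1,p_2).
\end{equation}

An exponential family with sufficient statistic $\Gamma$ in $\R^d$ consists of the densities
\[
q_\theta(x)=\exp(\langle\theta,\Gamma(x)\rangle-A(\theta)),\qquad\theta\in\Theta=\domain A,
\]
with respect to a base measure. When the family is minimal and steep, $A$ and $A^*$ are Legendre functions \citep[Chapters 8--9]{barndorff}. Then $\nabla A(\theta)=q_\theta(\Gamma)$ defines a bijection from $\interior\Theta$ onto $\mathcal M=\interior\domain A^*$, with inverse $\nabla A^*$. The set $\mathcal M$ is the interior of the convex support of $\Gamma$. Every family with $\Theta$ open is steep.

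\subsection{Considered estimation problem}

\begin{assumption}\label{ass:family}
The family is minimal and steep. The observations $X_1,X_2,\dots$ are independent with law $\pi=q_{\theta_*}$, where $\theta_*\in\interior\Theta$.
\end{assumption}

Put $\mu_*=\pi(\Gamma)$, $H=\nabla^2A(\theta_*)$ and $\|\mu\|_*^2=\langle\mu,H^{-1}\mu\rangle$. The two KL losses are
\[
f(\theta)=KL(\pi,q_\theta),\qquad g(\theta)=KL(q_\theta,\pi).
\]
Given $\mu_0=\nabla A(\theta_0)\in\mathcal M$ and $n_0>0$, the conjugate prior has density proportional to $\exp(n_0\langle\theta,\mu_0\rangle-n_0A(\theta))$. The MAP after $n$ observations is the solution $\theta_n$ of
\begin{equation}\label{eq:map}
\nabla A(\theta_n)=\frac{n_0\mu_0+\sum_{i=1}^n\Gamma(X_i)}{n_0+n}.
\end{equation}
The MLE corresponds to $n_0=0$, when a solution exists. The problem of \citet{lepriol} is to bound $\E[f(\theta_n)]$.

\section{A stochastic relaxed moment-matching algorithm}\label{sec:algo}

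\subsection{Bregman gradient steps}

The vector $\nabla A(\theta)-\Gamma(X_k)$ is an unbiased estimate of $\nabla f(\theta)$. With $d_A(\theta,\theta')=A(\theta)-A(\theta')-\langle\nabla A(\theta'),\theta-\theta'\rangle$, stochastic mirror descent on $f$ reads
\[
\theta_k=\argmin_{\theta}\Big(\langle\nabla A(\theta_{k-1})-\Gamma(X_k),\theta\rangle+\frac1{\tau_k}d_A(\theta,\theta_{k-1})\Big).
\]
The optimality condition gives Algorithm~\ref{alg}.

\begin{algorithm}[htb]
Choose $\mu_0\in\mathcal M$ and deterministic step-sizes $\tau_1,\dots,\tau_K\in(0,1)$.\\
\For{$k=1,\dots,K$}{
Set $\mu_k=(1-\tau_k)\mu_{k-1}+\tau_k\Gamma(X_k)$ and $\theta_k=\nabla A^*(\mu_k)$.
}
\caption{Stochastic relaxed moment matching}\label{alg}
\end{algorithm}

\subsection{Reduction to a single step}

\begin{definition}
The \emph{weights} of the algorithm are $w_0=\prod_{k=1}^K(1-\tau_k)$ and $w_i=\tau_i\prod_{k=i+1}^K(1-\tau_k)$ for $1\le i\le K$. Its \emph{effective sizes} are
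\[
N=\frac1{\max_{i\ge1}w_i},\qquad n_0=Nw_0,\qquad n=N-n_0.
\]
\end{definition}

For $\tau_k=1/(n_0+k)$, the output $\theta_K$ is the MAP, $n=K$ and $N=n+n_0$, in agreement with \eqref{eq:map}. For any step-sizes, the run amounts to one step of size $n/N$ towards a weighted mean of the data.

\begin{proposition}\label{prop:step}
Under Assumption~\ref{ass:family}, the iterates are almost surely well defined. The centered vector $S=N\sum_{i=1}^Kw_i(\Gamma(X_i)-\mu_*)$ satisfies
\begin{itemize}
\item[$(i)$] $N\big(f(\theta_K)+g(\theta_K)\big)=\langle\theta_K-\theta_*,\,S+n_0(\mu_0-\mu_*)\rangle$,
\item[$(ii)$] $\E[e^{\langle\theta-\theta_*,S\rangle}]\le e^{nf(\theta)}$ for every $\theta\in\Theta$.
\end{itemize}
\end{proposition}

\section{Convergence analysis}\label{sec:analysis}

We measure the quality of the prior by the fraction of its fictitious observations that can be regarded as sitting at the true moment.

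\begin{assumption}\label{ass:prior}
The number $\gamma\in(0,1]$ and the probability measure $\nu$ satisfy $KL(\nu,\pi)<+\infty$ and
\[
\mu_0=\gamma\mu_*+(1-\gamma)\nu(\Gamma).
\]
\end{assumption}

This only fixes notation, since such a pair always exists. Indeed, $\mathcal M$ is open, so for small $\gamma$ we may take for $\nu$ the member of the family with moment $(\mu_0-\gamma\mu_*)/(1-\gamma)$. If $q_{\theta_0}\ge\gamma\pi$ with $\gamma<1$, we may take $\nu=(q_{\theta_0}-\gamma\pi)/(1-\gamma)$. If $\mu_0=\mu_*$, we may take $\nu=\pi$ and any $\gamma$. The algorithm does not use $(\gamma,\nu)$.

\begin{definition}
We set
\[
L=1+\frac{2n}{\gamma n_0},\qquad B=\min\Big\{n_0KL(\nu,\pi),\ \frac{2n_0^2}{N}\chi^2(\nu,\pi)\Big\}.
\]
The \emph{skewness} at $\theta_*$ is
\[
\kappa=\max\Big\{1,\ \sup_{\langle u,Hu\rangle=1}\big|\pi\big(\langle u,\Gamma-\mu_*\rangle^3\big)\big|\Big\}.
\]
\end{definition}

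The supremum is the norm of $\nabla^3A(\theta_*)$ in the Fisher metric. It is finite under Assumption~\ref{ass:family}.

\subsection{Properties of the losses}

Our main tool is a maximal inequality. For the MAP, $\langle\theta-\theta_*,S\rangle-nf(\theta)$ is the log-likelihood ratio, whose supremum can be infinite. Subtracting any positive multiple of $f$ gives a supremum that is controlled by the dimension alone.

\begin{proposition}\label{prop:max}
Let Assumption~\ref{ass:family} hold. For $a>0$, let
\[
W_a=\sup_{\theta\in\Theta}\big(\langle\theta-\theta_*,S\rangle-(n+a)f(\theta)\big),\qquad L_a=1+\frac na.
\]
Then $\E[W_a]\le d\log(eL_a)$, and $\Prob(W_a\ge u)\le eL_a\,e^{-u/(4d)}$ for every $u\in\R$.
\end{proposition}

The second tool compares $f$ with its quadratic approximation. Only an upper bound is needed, and for that the third derivative at the single point $\theta_*$ is enough.

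\begin{proposition}\label{prop:local}
Let Assumption~\ref{ass:family} hold, and let $\eta\in(0,1]$ and $\theta\in\interior\Theta$. If $g(\theta)\le\eta^2/(150\kappa^2)$, then
\[
f(\theta)\le\frac{1+\eta}2\,\|\nabla A(\theta)-\mu_*\|_*^2.
\]
\end{proposition}

\subsection{Convergence analysis of Algorithm \ref{alg}}

We begin with a bound that involves no regularity parameter. It covers in particular the case of few samples, including $n<d$.

\begin{proposition}\label{prop:universal}
Under Assumptions~\ref{ass:family} and~\ref{ass:prior},
\[
\E[KL(\pi,q_{\theta_K})]\le\frac{2\,(d\log(eL)+B)}{\gamma n_0},\qquad
\E[KL(q_{\theta_K},\pi)]\le\frac{2\,(d\log(eL)+B)}{N}.
\]
For $\delta\in(0,1)$, both bounds hold without expectation, with probability at least $1-\delta$, if $d\log(eL)$ is replaced by $4d\log(eL/\delta)$.
\end{proposition}

The first bound does not vanish when $n$ grows and $n_0$ is fixed. It does control the loss on rare samples, which is what local arguments lack. To state the consequence, let
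\[
Q=\frac12\Big(d\sum_{i=1}^Kw_i^2+w_0^2\|\mu_0-\mu_*\|_*^2\Big).
\]
This is the exact risk when $A$ is quadratic. For the MAP, $Q=(nd+n_0^2\|\mu_0-\mu_*\|_*^2)/(2N^2)$.

\begin{proposition}\label{prop:fast}
Let Assumptions~\ref{ass:family} and~\ref{ass:prior} hold.
\begin{itemize}
\item[$(i)$] For every $\eta\in(0,1]$,
\[
\E[KL(\pi,q_{\theta_K})]\le(1+\eta)\,Q+\frac{22\,dL}{\gamma n_0}\exp\Big(\frac B{4d}-\frac{\eta^2N}{1200\,\kappa^2d}\Big).
\]
\item[$(ii)$] For the MAP with any fixed $n_0>0$ and $\mu_0\in\mathcal M$, $n\,\E[KL(\pi,q_{\theta_n})]\to d/2$.
\end{itemize}
\end{proposition}

The remainder in $(i)$ is at most $\eta d/N$ as soon as
\begin{equation}\label{eq:threshold}
N\ge\frac{1200\,\kappa^2}{\eta^2}\Big(d\log\frac{22LN}{\eta\gamma n_0}+\frac B4\Big).
\end{equation}

\begin{remark}
Take $\tau_k=(k+1)^{-\beta}$ with $\beta\in(1/2,1)$. The weights $w_1,\dots,w_K$ increase, so $N=1/\tau_K$. Moreover, $\sum_{i\ge1}w_i^2\le\tau_K$, and $\log(1/w_0)$ is of order $K^{1-\beta}=o(N)$. Hence $\E[f(\theta_K)]\le(1+o(1))\,d\tau_K/2$ in every family.
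\end{remark}

The MLE needs an additional assumption, because its risk is infinite for all $n$ in the Bernoulli family.

\begin{assumption}\label{ass:ball}
There are $\alpha\in(0,1]$ and $C\ge1$ such that $\pi(|\langle u,\Gamma\rangle-c|\le t)\le(Ct)^\alpha$ whenever $\langle u,Hu\rangle=1$, $c\in\R$ and $t>0$.
\end{assumption}

\begin{proposition}\label{prop:mle}
Let Assumptions~\ref{ass:family} and~\ref{ass:ball} hold, and let $n\ge64d/\alpha$. Then the MLE $\hat\theta_n$ exists almost surely and, for every $\eta\in(0,1]$,
\[
\E[KL(\pi,q_{\hat\theta_n})]\le(1+\eta)\frac d{2n}+540\cdot16^{1/\alpha}C^2\,n\exp\Big(-\frac{\eta^2n}{1200\,\kappa^2d}\Big).
\]
\end{proposition}

\subsection{Optimality of the bounds}

This subsection concerns the MAP. Fix $d,n,n_0,\gamma$ and $V>0$. Consider all $d$-dimensional families, parameters $\theta_*$ and moments $\mu_0$ that satisfy Assumptions~\ref{ass:family} and~\ref{ass:prior} with this $\gamma$ and with $\chi^2(\nu,\pi)\le V$. Let $\mathcal R_f$ and $\mathcal R_g$ be the suprema of $\E[f(\theta_n)]$ and $\E[g(\theta_n)]$ over this class.

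\begin{proposition}\label{prop:worst}
For $d\ge5$, $n\ge1$, $n_0\in(0,n]$, $\gamma\in(0,1/2]$ and $V\in[1/n,1]$,
\[
\mathcal R_f\asymp\frac1\gamma\Big(\frac d{n_0}\log\frac{en}{\gamma n_0}+V\frac{n_0}n\Big),\qquad
\mathcal R_g\asymp\frac dn\log\frac{en}{\gamma n_0}+V\frac{n_0^2}{n^2}.
\]
\end{proposition}

For $\gamma=1/2$, $V=1$ and $n\ge d$, minimizing over $n_0\le n$ gives $\mathcal R_f\asymp\sqrt{(d/n)\log(en/d)}$. Thus the rate $d/n$ holds in each family, but no such tuning makes it hold uniformly. The next result shows that the parameter $\gamma$ and the threshold \eqref{eq:threshold} are also needed.

\begin{proposition}\label{prop:necessary}\
\begin{itemize}
\item[$(i)$] Fix $n\ge1$ and $n_0>0$. There is a sequence of five-dimensional problems along which $KL(\pi,q_{\theta_0})$, $KL(q_{\theta_0},\pi)$ and $\|\mu_0-\mu_*\|_*$ tend to zero, while $\E[f(\theta_n)]\to+\infty$.
\item[$(ii)$] There is a universal $c>0$ with the following property. Let $d\ge2$, $\kappa_0\ge8$, $\kappa_0^2\le n\le c\kappa_0^2d/\log d$ and $0<n_0\le c\kappa_0^2/\log d$. Then some $d$-dimensional problem has $\kappa\le\kappa_0$, $\mu_0=\mu_*$ and $\E[f(\theta_n)]\ge c/n_0$.
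\end{itemize}
\end{proposition}

In $(ii)$, take $n_0=1$ and the largest allowed $n$, and let $\kappa_0$ grow. The risk stays above a constant although $d/n$ tends to zero.

\subsection{Discussion}

The function $f$ is $1$-smooth and $1$-strongly convex relative to $A$, and the gradient noise satisfies $\E\|\Gamma(X_1)-\mu_*\|_*^2=d$. The Euclidean theory suggests a rate that depends only on these constants and on the initial divergence. Proposition~\ref{prop:necessary}$(i)$ rules out any such rate for the objective value at the last iterate. Proposition~\ref{prop:universal} gives the order $(\log n)/n$ for $g$ in every family, and Proposition~\ref{prop:fast} gives the order $1/n$ with the optimal constant for $f$. This goes beyond the Gaussian guarantee of \citet{hendrikx} in both scope and rate. The stochastic results of \citet{guilmeau} allow biased gradients and a regularizer, which we do not consider, but they assume that the iterates stay in a compact subset of $\interior\Theta$.

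The proof of Proposition~\ref{prop:max} uses two known devices. One is the method of mixtures of \citet{robbins}. \citet{chowdhury} applied it with conjugate priors to obtain confidence sets for the reverse divergence, whose radius involves a data-dependent information gain. The other is the contraction of a prior towards a comparator, due to \citet{blum} and used for likelihood ratios on bounded parameter sets by \citet{lee}. Here the penalty $af$ replaces boundedness, and the contraction leaves only a centered linear term.

Rare observations that carry most of the loss also drive the lower bounds of \citet{hazan} for logistic regression. The proof of Proposition~\ref{prop:necessary}$(ii)$ borrows the least-norm certificate of sparse recovery \citep{fuchs}.

\section{Examples}\label{sec:examples}

\begin{example}[Gaussians]
For Gaussians on $\R^D$ with unknown mean and covariance, $d=D(D+3)/2$. A centered linear form in $\Gamma$ has the law of $\sum_i(\lambda_i(Z_i^2-1)+b_iZ_i)$, with independent standard normal $Z_i$. Its variance is $\sum_i(2\lambda_i^2+b_i^2)$ and its third moment is $\sum_i\lambda_i(8\lambda_i^2+6b_i^2)$. Hence $\kappa=2\sqrt2$ in every dimension.

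Let $M_0$ and $M_*$ be the second-moment matrices of $(1,x)$ under $q_{\theta_0}$ and $\pi$. Any $\gamma$ with $\gamma M_*\prec M_0$ is admissible, with $\nu$ the Gaussian whose matrix is $(M_0-\gamma M_*)/(1-\gamma)$. Propositions~\ref{prop:universal} and~\ref{prop:fast} are then explicit for all $n\ge1$ and $n_0>0$. Assumption~\ref{ass:ball} holds with $\alpha=1/2$ and a universal $C$, by the anti-concentration inequality of \citet{carbery} for polynomials of degree two.
\end{example}

\begin{example}[Log-concave statistics]
Suppose that $\Gamma(X_1)$ has a log-concave density. Its one-dimensional marginals of variance one have universally bounded third moments and densities at most one. Therefore $\kappa$ is bounded by a universal constant, and Assumption~\ref{ass:ball} holds with $\alpha=1$ and $C=2$. By Proposition~\ref{prop:mle}, the MLE has risk at most $d/n$ once $n$ exceeds a universal multiple of $d\log(ed)$, uniformly over all such families and all $\theta_*$.
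\end{example}

\section{Conclusion and perspectives}\label{sec:conclusion}

We have bounded the risk of the conjugate MAP in all minimal and steep exponential families, identified its worst-case order, and located up to logarithms the sample size at which the rate $d/(2n)$ is guaranteed.

Some questions remain. Our optimality statements concern the worst case, and a particular family may reach the fast rate earlier. We have not optimized the numerical constants, and Assumption~\ref{ass:ball} is only shown to be sufficient for the MLE. We treat well-specified data. Finally, our bounds degrade over time for a constant step-size, because the weight of the prior then decays geometrically.

\appendix

\section{Results about the losses}\label{app:tools}

In Appendices~\ref{app:tools} and~\ref{app:upper}, we take $\pi$ as the base measure and apply an affine map to $\Gamma$, so that
\[
\theta_*=0,\qquad\mu_*=0,\qquad H=I,\qquad A(0)=0.
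\]
The statements are invariant under this change. We then have $f=A\ge0$ and, on $\interior\Theta$,
\begin{equation}\label{eq:sym}
f(\theta)+g(\theta)=\langle\theta,\nabla A(\theta)\rangle.
\end{equation}
Since $0\in\interior\domain A^*$, the function $A$ grows at least linearly at infinity.

\subsection{Proof of Proposition \ref{prop:step}}

Almost surely $\Gamma(X_k)\in\overline{\mathcal M}$. As $\tau_k<1$ and $\mathcal M$ is open and convex, $\mu_k\in\mathcal M$ by induction. Unrolling the recursion gives $N\mu_K=S+n_0\mu_0$, so $(i)$ follows from \eqref{eq:sym}. Since $Nw_i\le1$ and $A(0)=0$, convexity gives
\[
\log\E[e^{\langle\theta,S\rangle}]=\sum_{i\ge1}A(Nw_i\theta)\le\sum_{i\ge1}Nw_iA(\theta)=nA(\theta).
\]
This is $(ii)$. \qed

\subsection{Proof of Proposition \ref{prop:max}}

Let $\rho$ be the probability density $e^{-aA}/Z$ on $\R^d$, and let $\bar\theta$ be its mean. For $s\in(0,1)$, we have $A(s\theta)\le sA(\theta)$, so $\int e^{-saA}\le s^{-d}Z$. Jensen's inequality gives $(1-s)a\rho(A)\le d\log(1/s)$. Letting $s\to1$, we obtain
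\begin{equation}\label{eq:mean}
A(\bar\theta)\le\rho(A)\le d/a.
\end{equation}

Put $\phi(\theta)=\langle\theta,S\rangle-(n+a)A(\theta)$ and
\[
R=\frac1Z\int e^{\phi(\theta)}d\theta=\int e^{\langle\theta,S\rangle-nA(\theta)}\rho(\theta)\,d\theta.
\]
By Proposition~\ref{prop:step}$(ii)$, $\E[R]\le1$.

Fix $\theta\in\Theta$ and $h\in(0,1/L_a]$. The point $(1-h)\theta+h\theta'$ parametrizes a geometric average of $q_\theta$ and $q_{\theta'}$, and
\[
(1-h)A(\theta)+hA(\theta')-A((1-h)\theta+h\theta')=h\,RD_{1-h}(q_\theta,q_{\theta'})\ge0.
\]
Since $h(n+a)\le a$ and $A\ge0$, it follows that
\[
\phi((1-h)\theta+h\theta')\ge(1-h)\phi(\theta)+h\langle\theta',S\rangle-aA(\theta').
\]
A change of variables and Jensen's inequality give
\[
R\ge h^de^{(1-h)\phi(\theta)}\int e^{h\langle\theta',S\rangle}\rho(\theta')\,d\theta'\ge h^de^{(1-h)\phi(\theta)+h\langle\bar\theta,S\rangle}.
\]
Taking the supremum over $\theta$,
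\begin{equation}\label{eq:pathwise}
0\le(1-h)W_a\le d\log(1/h)+\log R-h\langle\bar\theta,S\rangle.
\end{equation}

Choose $h=1/L_a$. The vector $\bar\theta$ is deterministic, $\E[S]=0$ and $\E[\log R]\le0$. Therefore
\[
\E[W_a]\le d\,\frac{L_a\log L_a}{L_a-1}\le d\log(eL_a).
\]

For the tail, let $F=\{W_a\ge u\}$ have probability $\delta>0$. It suffices to prove $\E[W_a\mid F]\le4d\log(eL_a/\delta)$. If $\delta>1/2$, this follows from the bound on $\E[W_a]$. Otherwise take $h=\delta/L_a\le1/2$. By Jensen's inequality, $\E[\log R\mid F]\le\log(1/\delta)$. By centering, Proposition~\ref{prop:step}$(ii)$ and \eqref{eq:mean},
\[
\E[\langle\bar\theta,S\rangle_-]=\E[\langle\bar\theta,S\rangle_+]\le\E\big[\log(1+e^{\langle\bar\theta,S\rangle})\big]\le\log(1+e^{nd/a})\le dL_a.
\]
Conditioning \eqref{eq:pathwise} on $F$ now gives
\[
\tfrac12\E[W_a\mid F]\le d\log(L_a/\delta)+\log(1/\delta)+d\le2d\log(eL_a/\delta),
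\]
as required. \qed

\subsection{Proof of Proposition \ref{prop:local}}

Write $\theta=su$ with $\|u\|=1$ and $s\ge0$. For $t\in[0,s]$, let $M(t)=\pi(e^{t\langle u,\Gamma\rangle})$ and $\lambda=\log M$. Then $f(tu)=\lambda(t)$, and $g(tu)=t\lambda'(t)-\lambda(t)$ is nondecreasing in $t$.

We have $M(0)=M''(0)=1$ and $M'(0)=0$. The fourth derivative of $M$ is nonnegative, so $M'''(t)\ge M'''(0)\ge-\kappa$. Integration gives
\begin{equation}\label{eq:taylor}
M'(t)\ge t-\frac{\kappa t^2}2,\qquad\frac{t^2}2-\frac{\kappa t^3}6\le M(t)-1\le\frac{tM'(t)}2+\frac{\kappa t^3}{12}.
\end{equation}
For the last inequality, note that $tM'/2-M+1$ and its derivative vanish at zero, and that its second derivative is $tM'''/2$.

Put $\epsilon=\eta/5$, so that $g(\theta)\le\epsilon^2/(6\kappa^2)$. Let $t$ be the largest point of $[0,s]$ with $\kappa t\le\epsilon$ and $M(t)\le1+\epsilon$. At this point $M'\ge t/2$, and \eqref{eq:taylor} yields
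\begin{equation}\label{eq:boot}
\lambda\le M-1\le\frac{(1+\epsilon/3)(1+\epsilon)}2\,t\lambda',\qquad t\le\frac{1+\epsilon}{1-\epsilon/2}\,\lambda'.
\end{equation}
As $\epsilon\le1/5$, we get $\lambda\le\frac23t\lambda'$, that is, $\lambda\le2g(tu)$. Thus $\lambda\le\epsilon^2/(3\kappa^2)$ and
\[
\tfrac7{15}t^2\le M-1\le M\lambda\le\tfrac25\,\epsilon^2/\kappa^2.
\]
Both constraints defining $t$ are therefore strict, which forces $t=s$. By \eqref{eq:boot},
\[
f(\theta)\le\frac{(1+\epsilon/3)(1+\epsilon)^2}{1-\epsilon/2}\,\frac{\lambda'(s)^2}2\le(1+5\epsilon)\frac{\lambda'(s)^2}2.
\]
We conclude with $0\le\lambda'(s)=\langle u,\nabla A(\theta)\rangle\le\|\nabla A(\theta)\|$. \qed

\section{Convergence analysis of Algorithm \ref{alg}}\label{app:upper}

\subsection{Proof of Proposition \ref{prop:universal}}

For $\theta\in\interior\Theta$, let $\ell=\log(q_\theta/\pi)=\langle\theta,\Gamma\rangle-A(\theta)$. By Assumption~\ref{ass:prior},
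\[
\langle\theta,\mu_0\rangle=(1-\gamma)\big(f(\theta)+\nu(\ell)\big).
\]
We bound $\nu(\ell)$ in two ways. First, $\nu(\ell)=KL(\nu,\pi)-KL(\nu,q_\theta)\le KL(\nu,\pi)$. Second, $\ell\le2(e^{\ell/2}-1)$ and $\pi(e^{\ell/2}-1)\le0$. When $\chi^2(\nu,\pi)$ is finite, the Cauchy-Schwarz inequality and \eqref{eq:hellinger} thus give
\[
\nu(\ell)\le2(\nu-\pi)(e^{\ell/2}-1)\le2\sqrt{\chi^2(\nu,\pi)\,g(\theta)}\le\frac N{2n_0}g(\theta)+\frac{2n_0}N\chi^2(\nu,\pi).
\]
Together, these bounds show that
\[
n_0\langle\theta,\mu_0\rangle\le(1-\gamma)n_0f(\theta)+\tfrac N2g(\theta)+B.
\]

Set $a=\gamma n_0/2$, so that $L_a=L$. By definition, $\langle\theta_K,S\rangle\le W_a+(n+a)f(\theta_K)$. We insert the last two inequalities in Proposition~\ref{prop:step}$(i)$. Since $N-(n+a)-(1-\gamma)n_0=a$, we obtain
\begin{equation}\label{eq:master}
af(\theta_K)+\tfrac N2g(\theta_K)\le W_a+B.
\end{equation}
All claims now follow from Proposition~\ref{prop:max}. \qed

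\subsection{Proof of Proposition \ref{prop:fast}}

$(i)$ Let $r=\eta^2/(150\kappa^2)$. By Proposition~\ref{prop:local}, the event $\{g(\theta_K)\le r\}$ contributes at most $\frac{1+\eta}2\E\|\mu_K\|^2=(1+\eta)Q$ to the risk. On its complement, \eqref{eq:master} gives $af(\theta_K)\le(W_a-u)_+$ with $u=Nr/2-B$. By Proposition~\ref{prop:max},
\[
\E[(W_a-u)_+]=\int_u^{+\infty}\Prob(W_a\ge v)\,dv\le4e\,dL\,e^{-u/(4d)}.
\]
Dividing by $a=\gamma n_0/2$ and using $8e<22$ gives the result.

$(ii)$ Here $B$ is bounded, $L=O(n)$ and $nQ\to d/2$. Since $\eta$ is arbitrary, $(i)$ shows that the upper limit is at most $d/2$. By the central limit theorem and a second-order expansion, $2nf(\theta_n)$ converges in law to $\chi^2_d$. Fatou's lemma gives the matching lower limit. \qed

\subsection{Proof of Proposition \ref{prop:mle}}

We first prove that
\begin{equation}\label{eq:growth}
f(\theta)\le C'e^{4g(\theta)/\alpha}\quad\text{on }\interior\Theta,\qquad C'=7\cdot4^{1/\alpha}C.
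\end{equation}
Fix $\theta\neq0$, and write $g=g(\theta)$ and $\ell=\log(q_\theta/\pi)$. We have $q_\theta(\ell<-2)\le e^{-2}$ and $q_\theta(\ell_+)=g+q_\theta(\ell_-)\le g+1$. Hence $E=\{-2\le\ell\le4(g+1)\}$ satisfies $q_\theta(E)\ge1/2$. The data-processing inequality gives $g\ge q_\theta(E)\log(1/\pi(E))-\log2$, so $\pi(E)\ge e^{-2g}/4$.

Assumption~\ref{ass:ball} then yields $\|\theta\|\le C(2g+3)(4e^{2g})^{1/\alpha}$. On $E$ we have $\langle\theta,\Gamma\rangle\ge f(\theta)-2$, so Chebyshev's inequality gives $f(\theta)\le2+2e^g\|\theta\|$. Since $2g+3\le3e^g$ and $\alpha\le1$, \eqref{eq:growth} follows.

Let $S=\sum_{i\le n}\Gamma(X_i)$. The proof of Proposition~\ref{prop:max} uses only centering and Proposition~\ref{prop:step}$(ii)$, so it applies to $S$. Put $G=g(\hat\theta_n)$ if $S/n\in\mathcal M$, and $G=+\infty$ otherwise. Along the path $\theta(s)=\nabla A^*(sS/n)$, $s\in[0,1)$, the function $g$ is continuous, starts at zero and tends to $G$. To see this when $S/n\in\partial\mathcal M$, note that $\|\theta(s)\|\to+\infty$ because $A^*$ is Legendre. Then $f(\theta(s))\to+\infty$, and $g(\theta(s))\to+\infty$ by \eqref{eq:growth}.

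If $G>t>0$, some point $\theta$ of the path therefore has $g(\theta)=t$. By \eqref{eq:sym}, it satisfies $\langle\theta,S\rangle\ge n(f(\theta)+t)$. With $a=e^{-4t/\alpha}/C'$, \eqref{eq:growth} gives $W_a\ge nt-1$. Set $\beta=n/(16d)\ge4/\alpha$. Proposition~\ref{prop:max} yields
\[
\Prob(G>t)\le e^{5/4}(1+nC'e^{\beta t})e^{-4\beta t}\le7nC'e^{-3\beta t}.
\]
In particular, the MLE exists almost surely. For $r=\eta^2/(150\kappa^2)$, integration of this tail gives
\[
\E[f(\hat\theta_n)\mathbf 1_{G>r}]\le C'\E[e^{\beta G}\mathbf 1_{G>r}]\le11\,nC'^2e^{-2\beta r}.
\]
By Proposition~\ref{prop:local}, the event $\{G\le r\}$ contributes at most $(1+\eta)d/(2n)$. \qed

\section{Lower bounds}\label{app:lower}

\subsection{Families with a rare component}

Let $Y$ be a bounded centered vector in $\R^{d-1}$ with nonsingular covariance. Write $P_Y$ for its law and $\Lambda(\zeta)=\log\E[e^{\langle\zeta,Y\rangle}]$. Let $\xi$ be an independent Bernoulli variable with mean $p\in(0,1)$. Let $\pi$ be the law of $(\xi,\xi Y)$, and consider the family with base measure $\pi$ and $\Gamma(x)=x$. It is minimal, $\Theta=\R^d$ and $\mu_*=(p,0)$.

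We take $\mu_0=(\gamma p,0)$. Assumption~\ref{ass:prior} holds with $\nu$ the point mass at the origin, and $\chi^2(\nu,\pi)=p/(1-p)$. For a sample of size $n$, put
\[
\epsilon=\gamma n_0p,\qquad m=\sum_i\xi_i,\qquad T=\sum_i\xi_iY_i,\qquad\Psi(s)=\sup_\zeta\big(\langle\zeta,T\rangle-s\Lambda(\zeta)\big).
\]

\begin{lemma}\label{lem:rare}
For every $z>\epsilon$, the MAP satisfies
\[
f(\theta_n)\ge p\,\frac{\Psi(m+\epsilon)-\Psi(m+z)}{z-\epsilon},\qquad g(\theta_n)\ge\frac{\Psi(m+\epsilon)}N.
\]
Moreover, $\Psi(s)\le s\,KL(P,P_Y)$ for every $s>0$ and every law $P$ with mean $T/s$.
\end{lemma}

\begin{proof}
Under a member of the family, $\xi$ is Bernoulli with some mean $p'$. Given $\xi=1$, the law of $Y$ is $P_Y$ tilted by some $\zeta$. By the chain rule, $f\ge p\Lambda(\zeta)$ and $g\ge p'(\langle\zeta,\nabla\Lambda(\zeta)\rangle-\Lambda(\zeta))$.

For the MAP, \eqref{eq:map} gives $p'=(m+\epsilon)/N$ and $\nabla\Lambda(\zeta)=T/(m+\epsilon)$. So $\zeta$ attains $\Psi(m+\epsilon)$, which proves the bound on $g$. Testing $\Psi(m+z)$ at $\zeta$ gives $\Psi(m+z)\ge\Psi(m+\epsilon)-(z-\epsilon)\Lambda(\zeta)$, which proves the bound on $f$. The last claim is the Gibbs variational inequality.
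\end{proof}

\begin{lemma}\label{lem:torus}
Let $k\ge2$, $d=2k+1$, $p\le1/(2n)$ and $\epsilon\le e^{-24}$. There is a choice of $Y$ for which
\[
\E[f(\theta_n)]\ge\frac{npk\log(1/\epsilon)}{288\,\gamma n_0},\qquad\E[g(\theta_n)]\ge\frac{npk\log(1/\epsilon)}{12N}.
\]
\end{lemma}

\begin{proof}
Let $U=(U_1,\dots,U_k)$ have independent blocks, each uniform on the unit circle of $\R^2$. With probability $1/2$, let $Y=(1+3\epsilon)U/k$, and call it a \emph{torus point}. Otherwise, let $Y$ keep one uniformly chosen block of $U$ and vanish elsewhere, and call it a \emph{circle point}. With probability $np(1-p)^{n-1}/2\ge np/4$, we have $m=1$ and $T=(1+3\epsilon)u/k$ is a torus point. We work on this event and put $l=\log(1/\epsilon)\ge24$.

Test $\Psi(1+\epsilon)$ at $\zeta=\lambda u$ with $\lambda=kl/(6\epsilon)$. Circle points satisfy $\langle\zeta,Y\rangle\le\lambda$. On torus points, the mean of $e^{\langle\zeta,Y\rangle}$ is $I_0(x)^k$, where $I_0$ is the modified Bessel function and $x=(1+3\epsilon)\lambda/k\ge1/\epsilon$. As $I_0(x)\le e^x/\sqrt x$, this mean is at most $e^{(1+3\epsilon)\lambda-kl/2}=e^\lambda$. Thus $\Lambda(\zeta)\le\lambda$ and
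\[
\Psi(1+\epsilon)\ge(1+3\epsilon)\lambda-(1+\epsilon)\lambda=kl/3.
\]

Next, let $\varphi>0$ solve $\sin\varphi/\varphi=(1+3\epsilon)/(1+4\epsilon)$. Since $\sin\varphi/\varphi\ge1-\varphi^2/6$, we have $\varphi\ge2\sqrt\epsilon$. Condition $P_Y$ on being a circle point whose nonzero block is within angle $\varphi$ of the same block of $u$. This event has probability at least $\varphi/8\ge\sqrt\epsilon/4$, and the conditional mean is $T/(1+4\epsilon)$. By Lemma~\ref{lem:rare},
\[
\Psi(1+4\epsilon)\le(1+4\epsilon)(l/2+\log4)\le l/2+2.
\]
Since $k\ge2$ and $kl\ge48$, we get $\Psi(1+\epsilon)-\Psi(1+4\epsilon)\ge kl/24$. Lemma~\ref{lem:rare} with $z=4\epsilon$ gives $f(\theta_n)\ge kl/(72\gamma n_0)$ and $g(\theta_n)\ge kl/(3N)$ on the event.
\end{proof}

\subsection{Proof of Proposition \ref{prop:worst}}

The upper bounds follow from Proposition~\ref{prop:universal}, since $B\le2n_0^2V/N$ and $n\le N\le2n$. For the lower bounds, it suffices to treat each term separately. An example can be raised to a higher dimension by adding independent Gaussian location coordinates with prior mean equal to the true mean. This preserves $\gamma$ and $\chi^2(\nu,\pi)$, and does not decrease the losses.

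\emph{Terms in $d$.} If $\gamma n_0/(2n)\le e^{-24}$, apply Lemma~\ref{lem:torus} with $k=\lfloor(d-1)/2\rfloor$ and $p=1/(2n)$. This is allowed because $\chi^2(\nu,\pi)\le1/n\le V$. Otherwise $\gamma n_0\asymp n$, and both terms are of order $d/n$. The Gaussian location family with $\mu_0=\mu_*$ then suffices, as both its risks equal $nd/(2N^2)\ge d/(8n)$.

\emph{Terms in $V$.} We use one-dimensional families with $\Gamma(x)=x$ and base measure $\pi$. Let $v=\sqrt V/2$, and let $\nu$ give masses $(1\pm v)/2$ to $\pm1$.

For $\mathcal R_g$, take $\pi$ uniform on $\{-1,1\}$. Then $\chi^2(\nu,\pi)=v^2$ and $\mu_0=(1-\gamma)v\ge v/2$. Pinsker's inequality gives $\E[g(\theta_n)]\ge(\E[\mu_n])^2/2\ge n_0^2V/(32N^2)$.

For $\mathcal R_f$, put $b=v/(4\gamma)$. Let $\pi$ give mass $(1-p)/2$ to each of $\pm1$ and mass $p$ to $-b/p$, with $p$ small. Then $\mu_*=-b$ and $\chi^2(\nu,\pi)=(1+v^2)/(1-p)-1\le V$. Also, $\mu_0=(1-\gamma)v-\gamma b\in[v/4,1)$.

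With probability at least $(1-p)^n/2$, the sample avoids $-b/p$ and has a nonnegative sum. In that case $\mu_n\ge n_0v/(4N)$ and $\theta_n>0$. The mean of $q_\theta$ is at most $\tanh\theta$, so $\theta_n\ge\mu_n$. Finally,
\[
f(\theta)=\log\pi(e^{\theta x})+b\theta\ge\log(1-p)+b\theta.
\]
Letting $p\to0$ yields $\mathcal R_f\ge n_0V/(128\gamma N)$. \qed

\subsection{Proof of Proposition \ref{prop:necessary}}

$(i)$ Apply Lemma~\ref{lem:torus} with $k=2$, $\gamma=p^2$ and $p\to0$. The lower bound on $\E[f(\theta_n)]$ diverges. The laws $\pi$ and $q_{\theta_0}$ differ only through the mean of $\xi$, which is $p$ for one and $p^3$ for the other. Both KL divergences are thus $O(p\log(1/p))$, and $\|\mu_0-\mu_*\|_*^2\le p/(1-p)$.

$(ii)$ We use a family with a rare component, with $\gamma=1$ and $p=25/\kappa_0^2\le1/2$. The hypotheses give
\[
25\le np\le25cd/\log d,\qquad\epsilon\le25c/\log d.
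\]
In particular, $d$ is large when $c$ is small. Let $J=d^3$ and $\delta=6\epsilon/\sqrt{np}\le1/2$. Given vectors $v_1,\dots,v_J$ that span $\R^{d-1}$, set
\[
Y=\sigma(1+\delta\sigma')v_j,
\]
where the signs $\sigma,\sigma'$ and the index $j$ are independent and uniform.

\emph{Skewness.} A centered linear form in $\Gamma$ can be written $b(\xi-p)+\xi Z$, with $Z$ symmetric and independent of $\xi$. Its variance is $p(1-p)b^2+p\E[Z^2]$. Its third moment is $bp(1-p)((1-2p)b^2+3\E[Z^2])$. When the variance is one, the third moment is at most $3|b|\le3/\sqrt{p(1-p)}\le\kappa_0$ in absolute value.

\emph{A favorable event.} Draw the $v_j$ as independent standard Gaussian vectors. Index the observations with $\xi_i=1$ by $i=1,\dots,m$. We claim that the following three properties hold together with probability bounded below by a universal constant.
\begin{enumerate}
\item $np/2\le m\le2np$, and $\sqrt m/2\le\sum_i\sigma_i'\le4\sqrt m$.
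\item The indices $j_1,\dots,j_m$ are distinct.
\item Some vector $u$ satisfies $\langle u,\sigma_iv_{j_i}\rangle=1$ for all $i\le m$, and $|\langle u,v_j\rangle|\le1/2$ for all other indices $j$.
\end{enumerate}
By Chebyshev's inequality, the condition on $m$ holds with probability at least $21/25$. Given $m$, the condition on the signs has probability at least $3/32-1/32$, by symmetry and the Paley-Zygmund and Chebyshev inequalities. The second property fails with probability at most $m^2/J$, which is small.

For the third, let $u$ be the least-norm solution of the $m$ equations. The mean of an inverse Wishart matrix gives $\E\|u\|^2=m/(d-m-2)\le2m/d$. So $\|u\|^2\le8m/d$ with probability at least $3/4$. The other $v_j$ are independent of $u$. The probability that one of them violates the constraint is then at most $2Je^{-d/(64m)}$, which is below $1/2$ for small $c$. This proves the claim. We fix spanning vectors $v_j$ for which the conditional probability of the event obeys the same lower bound.

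\emph{The loss on this event.} Put $R_i=1+\delta\sigma_i'$, $z=\delta\sum_i\sigma_i'$ and $h=\log(2J/m)\ge0$. Then $\sum_iR_i=m+z$, $z\in[2\epsilon,34\epsilon]$ and $m\delta^2\le72\epsilon^2$. For $\lambda=1/(144\epsilon)$, the third property gives
\[
\Lambda(\lambda u)\le\log\Big(\frac m{2J}e^\lambda\cosh(\lambda\delta)+e^{3\lambda/4}\Big)\le\lambda+\frac{\lambda^2\delta^2}2-h+\frac{2J}me^{-\lambda/4}.
\]
Since $\langle u,T\rangle=m+z$ and $m+\epsilon\le2m$,
\[
\Psi(m+\epsilon)\ge mh+\lambda(z-\epsilon)-m\lambda^2\delta^2-4Je^{-\lambda/4}\ge mh+\frac1{288}-4Je^{-\lambda/4}.
\]

Now let $P$ pick $i$ with probability $R_i/(m+z)$ and return $\sigma_i(1+\delta\sigma')v_{j_i}$, with a new uniform sign $\sigma'$. Its mean is $T/(m+z)$. By Lemma~\ref{lem:rare} and $\log R_i\le R_i-1$,
\[
\Psi(m+z)\le\sum_iR_i\log\frac{2JR_i}{m+z}\le(m+z)h+z+m\delta^2.
\]
Because $\epsilon\log d\le25c$, we obtain for small $c$ that
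\[
\Psi(m+\epsilon)-\Psi(m+z)\ge\frac1{288}-4Je^{-\lambda/4}-34\epsilon(h+1)-72\epsilon^2\ge\frac1{300}.
\]
Lemma~\ref{lem:rare} gives $f(\theta_n)\ge p/(9900\,\epsilon)=1/(9900\,n_0)$ on the event. Taking expectations, and decreasing $c$ if necessary, completes the proof. \qed

\end{document}
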